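\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\sl{{\mathfrak{sl}}}
\def\se{{\mathsf e}}
\def\sff{{\mathsf f}}
\def\aalpha{{\boldsymbol{\alpha}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Shi}{Shi}

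\title[Differential operators of an arbitrary arrangement]
{Freeness in High Order for Modules of Differential Operators
of an Arbitrary Hyperplane Arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\cA$ be any essential central arrangement of $r$ hyperplanes in
dimension $n$, in characteristic zero, and let $D^{(m)}(\cA)$ be its
module of homogeneous differential operators of order $m$.
This module is known to be free for $m\geq r-n+1$ when $\cA$ is generic
or $n\leq 3$.

We prove that, for $m\geq r-n+1$, it is always a direct summand of a sum
of modules attached to proper localizations of $\cA$, and that it is free
exactly when these localizations are free in all orders.
Its projective dimension and graded Betti numbers are expressed through
the localizations as well.
For smaller $m$, we prove that freeness in one order
$m\geq\lfloor r/2\rfloor-1$ implies freeness in all higher orders, and that
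at $m=r-n$ freeness is determined neither by the proper localizations nor by
the intersection lattice.
In addition, we solve two problems of Abe and Nakashima, on Shi arrangements
and on supersolvable arrangements.
\end{abstract}

\maketitle

\section{Introduction}

The logarithmic derivations of a hyperplane arrangement form the first of a
sequence of modules, one for each order of differential operators.
Holm \cite{Holm-thesis}, \cite{Holm04} began the study of this sequence, and
asked whether freeness passes from each order to the next, and whether it always
holds in large orders.

Let $K$ be a field of characteristic zero, $S=K[x_1,\ldots,x_n]$, and $\cA$ an
essential central arrangement of $r$ hyperplanes in $K^n$.
The operators homogeneous of order $m$ that preserve the ideal of $\cA$ form an
$S$-module $D^{(m)}(\cA)$, and $\cA$ is called {\it $m$-free} if this module is free.
The following results are known:
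\begin{itemize}
\item
If $\cA$ is generic, $n\geq 3$ and $m\geq 1$, then $\cA$ is $m$-free exactly
when $m\geq r-n+1$. Holm treated $m\leq r-n+1$ and conjectured the rest, which
was proved by Nakashima-Okuyama-Saito \cite[Theorem 7.1]{NOS}.
\item
If $n=3$ and $m\geq r-2$, then $\cA$ is $m$-free (Nakashima \cite{Nakashima}).
\item
Both of Holm's questions have negative answers in general
(Abe-Nakashima \cite{AN}). For the second, the reason is that the proper
localizations of an $m$-free arrangement are $k$-free for all $k\leq m$.
\end{itemize}
The proofs in \cite{NOS} and \cite{Nakashima} assemble a basis from operators
attached to one-dimensional intersections, and then apply the Saito-Holm criterion.

In this paper, we remove the assumptions on $\cA$ and $n$.
We prove that, for $m\geq r-n+1$, {\it the arrangement $\cA$ is $m$-free if and
only if its proper localizations are free in all orders}.
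Thus in this range the obstruction of Abe and Nakashima is the only one, and
freeness does not depend on $m$.
The freeness theorems of \cite{NOS} and \cite{Nakashima} quoted above are the cases
where the proper localizations are Boolean or of rank at most two.
The criterion comes from a splitting theorem, which needs no freeness and whose
bound $r-n+1$ is exact for every single arrangement.

We then go below this bound. Holm's first question turns out to have a positive
answer for all $m\geq\lfloor r/2\rfloor-1$. For $n=3$, we show that
$(r-3)$-freeness is equivalent to formality, so that the analogue of Terao's
conjecture in higher order is false. For each $k\geq 2$, we construct a
supersolvable arrangement that is $m$-free precisely for $m\neq k$.

In \S 2 we set up notation and recall the behavior under localization.
In \S 3 we decompose the Euler operator into local pieces.
In \S 4 we deduce the splitting theorem (Theorem \ref{thm:split}), the
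criterion for freeness (Theorem \ref{thm:main}), and the formula for the Betti
numbers (Theorem \ref{thm:Betti}).

From \S 5 on, we use the ideal of the doubled arrangement.
In \S 5 we relate it to $D^{(m)}(\cA)$; theorems of Haiman \cite{Haiman} and
Kivinen \cite{Kivinen} then show that Weyl arrangements are free in all orders.
In \S 6 we treat $m<r-n+1$ (Theorems \ref{thm:intervals} and \ref{thm:monotone}).
In \S 7 we specialize to $n=3$ (Theorem \ref{thm:formal}) and solve
\cite[Problem 4.1]{AN} on Shi arrangements.
In \S 8 we answer \cite[Problem 4.2]{AN} on supersolvable arrangements in the
negative (Corollary \ref{cor:single}).

\section{Differential operators and localizations}

Put $V:=K^n$ and $\fm:=\langle x_1,\ldots,x_n\rangle\subset S$, and write $S_p$
for the space of forms of degree $p$. Choose a defining linear form $p_H$ for
each $H\in\cA$. For $\cB\subseteq\cA$, set $Q_\cB:=\prod_{H\in\cB}p_H$, and let
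$Q:=Q_\cA$. With $\ast$ denoting the action of operators on $S$, we define
$$
D^{(m)}(S):=\bigoplus_{|\aalpha|=m}S\partial^\aalpha,\qquad
D^{(m)}(\cA):=\{\theta\in D^{(m)}(S)\mid \theta\ast QS\subseteq QS\}.
$$
These modules are graded by the degree of the coefficients.
We say that $\cA$ is {\it free in all orders} if the set
$$
N(\cA):=\{m\geq 0\mid \text{$D^{(m)}(\cA)$ is not free}\}
$$
is empty. Since $D^{(0)}(\cA)=S$, this set never contains $0$.

Restriction to $S_m$ identifies $D^{(m)}(S)$ with $\Hom_K(S_m,S)$.
By Holm \cite[Proposition 2.3, Theorem 2.4]{Holm04}
(see also \cite[Corollary 2.5]{AN}), for any central arrangement,
\begin{equation}
\label{eqn:Holm}
D^{(m)}(\cA)=\{\theta\in\Hom_K(S_m,S)\mid
\theta(p_HS_{m-1})\subseteq p_HS\ \text{ for all $H\in\cA$}\}.
\end{equation}
In coordinates with $p_H=x_1$, the condition imposed by $H$ on
$\sum f_\aalpha\partial^\aalpha$ is that $x_1$ divide $f_\aalpha$ whenever
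$\alpha_1>0$. Hence $D^{(m)}(\cA)$ is the intersection of its localizations at
the primes of height one, and so it is reflexive.
In particular, an arrangement in dimension at most two is free in all orders.

Let $L$ be the intersection lattice of $\cA$, ordered by reverse inclusion,
$\mu$ its M\"obius function, and $L_1$ the set of its elements of dimension one.
For $X\in L$, put
$$
\cA_X:=\{H\in\cA\mid X\subseteq H\},\qquad
P_X:=Q/Q_{\cA_X},\qquad
\nu_X:=\sharp\cA_X-\codim X.
$$
We denote by $\cA/X$ the essential arrangement induced by $\cA_X$ in $V/X$, and
by $S_X\subseteq S$ the coordinate ring of $V/X$.
The arrangements $\cA/X$ with $X\neq 0$ are the {\it proper localizations}.
By \eqref{eqn:Holm},
\begin{equation}
\label{eqn:GX}
G_X^{(m)}:=P_XD^{(m)}(\cA_X)
=\{\theta\in D^{(m)}(\cA)\mid \theta(S_m)\subseteq P_XS\}.
\end{equation}
Choosing a complement of $X$ in $V$, we also get from \eqref{eqn:Holm}
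(cf. \cite[Proposition 3.4]{AN})
\begin{equation}
\label{eqn:product}
D^{(m)}(\cA_X)\simeq\bigoplus_{k=0}^m
\bigl(S\otimes_{S_X}D^{(k)}(\cA/X)\bigr)\otimes_K\Sym^{m-k}X,
\end{equation}
where $\Sym^{m-k}X$ is placed in degree $0$. This formula reduces the
non-essential case to the essential one.

{\bf From now on, $\cA$ is essential, that is, $\bigcap_{H\in\cA}H=0$.}
Then at least $\dim X$ hyperplanes lie outside $\cA_X$, so that
$\nu_X\leq\nu_0=r-n$.

\begin{lemma}[cf. Theorem 1.2 and Proposition 1.7 in \cite{AN}]
\label{lem:local}
If $0\neq X\in L$, then
$$
\max_{k\leq m}\,\pd D^{(k)}(\cA/X)=\pd D^{(m)}(\cA_X)\leq\pd D^{(m)}(\cA).
$$
\end{lemma}

\begin{proof}
Let $\fp$ be the ideal of $X$. A minimal graded free resolution over $S_X$ stays
exact and minimal after tensoring with $S$ or with $S_\fp$.
By \eqref{eqn:product}, the maximum on the left is therefore the projective
dimension of both $D^{(m)}(\cA_X)$ and $D^{(m)}(\cA_X)_\fp$.
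The latter module equals $D^{(m)}(\cA)_\fp$, because $P_X\notin\fp$.
\end{proof}

\section{The Euler operator}

In this section we work with symbols. Replacing $\partial_i$ by a commuting
variable $\xi_i$, we identify $\bigoplus_mD^{(m)}(S)$ with
$S[\xi]=S\otimes_K\Sym V$. For $\cB\subseteq\cA$, put
$$
R(\cB):=\bigoplus_{m\geq 0}D^{(m)}(\cB)\subseteq S[\xi].
$$
If $p_H=x_1$, then $R(\{H\})=S[\xi_2,\ldots,\xi_n]+x_1S[\xi]$.
Hence $R(\cB)=\bigcap_{H\in\cB}R(\{H\})$ is a subring of $S[\xi]$.
It contains every vector of $\bigcap_{H\in\cB}H$, and also the element
$$
\epsilon:=x_1\xi_1+\cdots+x_n\xi_n,
$$
which is independent of the coordinates.
The power $\epsilon^m$ is the symbol of the Euler operator of order $m$, and this
operator acts on $S_m$ as multiplication by $m!$.

By \eqref{eqn:GX}, $P_XR(\cA_X)=R(\cA)\cap P_XS[\xi]$ is an ideal of $R(\cA)$. Set
$$
\fa:=\sum_{X\in L_1}P_XR(\cA_X).
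$$
Every nonzero $Y\in L$ contains some $X\in L_1$, and then $P_X$ divides $P_Y$.
Thus $P_YR(\cA_Y)\subseteq\fa$ for all $Y\neq 0$.

\begin{lemma}
\label{lem:nilpotent}
Some power of $\epsilon$ belongs to $\fa$.
\end{lemma}

\begin{proof}
Otherwise there is a prime ideal $\fp\supseteq\fa$ of $R(\cA)$ with
$\epsilon\notin\fp$. Take a valuation ring of $K(x,\xi)$ dominating $R(\cA)_\fp$
(\cite[Theorem 10.2]{Matsumura}; no Noetherian hypothesis is needed).
Its valuation $w$ is positive on $\fa$, and $w(\epsilon)=0$.

Put $Y_0:=V$. For $i=1,\ldots,n$, choose $H_i\in\cA\setminus\cA_{Y_{i-1}}$ with
$w(p_{H_i})$ maximal, and put $Y_i:=Y_{i-1}\cap H_i$.
We may use $x_i:=p_{H_i}$ as coordinates.
Then $\xi_i\in Y_{i-1}\neq 0$.
Let $d:=\deg P_{Y_{i-1}}\geq 1$. Since $P_{Y_{i-1}}\xi_i^d\in\fa$, the choice of
$H_i$ gives
$$
d\,w(x_i\xi_i)\geq w(P_{Y_{i-1}}\xi_i^d)>0.
$$
This holds for every $i$, so $w(\epsilon)>0$, a contradiction.
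\end{proof}

To lower the exponent, we use the divergence operator
$$
\Phi:=\sum_{i=1}^n\frac{\partial^2}{\partial x_i\,\partial\xi_i}
$$
on $K(x)[\xi]$. It too is independent of the coordinates.

\begin{lemma}
\label{lem:divergence}
For every $\cB\subseteq\cA$, the operator $\Phi$ preserves $Q_\cB^{-1}R(\cB)$.
\end{lemma}

\begin{proof}
An element $\phi$ of $S[Q_\cB^{-1}][\xi]$ lies in $Q_\cB^{-1}R(\cB)$ if and only
if the following holds for each $H\in\cB$, in coordinates with $p_H=x_1$:
along $H$, the element $\phi$ has at most a simple pole, and
$\partial\phi/\partial\xi_1$ has no pole.

Suppose that $\phi$ has this property. The term of $\Phi\phi$ with $i=1$ has no
pole along $H$. The other terms have at most simple poles, since they involve no
differentiation in $x_1$. Finally,
$\partial(\Phi\phi)/\partial\xi_1=\Phi(\partial\phi/\partial\xi_1)$ has no pole
along $H$.
\end{proof}

\begin{proposition}
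\label{prop:Euler}
We have $\epsilon^m\in\fa$ if and only if $m\geq r-n+1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:divergence}, $\Phi$ preserves
$Q^{-1}\fa=\sum_{X\in L_1}Q_{\cA_X}^{-1}R(\cA_X)$.
For $k\geq 1$, the element $\epsilon^{k-1}/Q$ has degree $k-1-r$ in $x$, and hence
$$
\Phi\Bigl(\frac{\epsilon^k}{Q}\Bigr)
=k\sum_{i=1}^n\frac{\partial}{\partial x_i}\Bigl(x_i\frac{\epsilon^{k-1}}{Q}\Bigr)
=k\,(n+k-1-r)\,\frac{\epsilon^{k-1}}{Q}.
$$
Therefore $\epsilon^k\in\fa$ implies $\epsilon^{k-1}\in\fa$, unless $k=r-n+1$.
Descending from the power given by Lemma \ref{lem:nilpotent}, we obtain
$\epsilon^{r-n+1}\in\fa$.
If a smaller power were in $\fa$, the descent would give $1\in\fa$.
This is impossible, since $P_X\in\fm$ for all $X\in L_1$.
\end{proof}

\section{The case $m\geq r-n+1$}

Let $E$ be the component of degree $m$ of $D^{(m)}(\cA)$.
By \eqref{eqn:Holm}, it is the subalgebra of $\End_K(S_m)$ that stabilizes all the
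subspaces $p_HS_{m-1}$.
Composition of linear maps makes $D^{(m)}(\cA)$ a graded $(S,E)$-bimodule, and
each $G_X^{(m)}$ is a sub-bimodule. Moreover,
\begin{equation}
\label{eqn:absorb}
D^{(m)}(\cA)\circ\pi\subseteq G_X^{(m)}\qquad\text{for $\pi\in E\cap G_X^{(m)}$.}
\end{equation}
Indeed, for $H\notin\cA_X$ we have $\pi(S_m)\subseteq p_HS_{m-1}$, and every
element of $D^{(m)}(\cA)$ maps this space into $p_HS$.

\begin{theorem}
\label{thm:split}
If $m\geq r-n+1$, then the sum map
$$
\bigoplus_{X\in L_1}P_XD^{(m)}(\cA_X)\longrightarrow D^{(m)}(\cA)
$$
is a split surjection of graded $S$-modules.
If $m<r-n+1$, then it is not surjective.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:Euler}, the identity of $S_m$ lies in the image if and
only if $m\geq r-n+1$. In that case we can write
\begin{equation}
\label{eqn:unity}
1=\sum_{X\in L_1}\pi_X,\qquad \pi_X\in E\cap G_X^{(m)}.
\end{equation}
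By \eqref{eqn:absorb}, the map $\theta\mapsto(\theta\circ\pi_X)_{X\in L_1}$ is a
section of the sum map.
\end{proof}

\begin{theorem}
\label{thm:main}
If $m\geq r-n+1$, then
\begin{equation}
\label{eqn:pd}
\pd D^{(m)}(\cA)
=\max_{X\neq 0,\ k\geq 0}\pd D^{(k)}(\cA/X)
=\max_{X\neq 0,\ k\leq\nu_X}\pd D^{(k)}(\cA/X).
\end{equation}
In particular, the following conditions are equivalent:
\begin{enumerate}
\item[{\rm (1)}] $\cA$ is $m$-free for some $m\geq r-n+1$.
\item[{\rm (2)}] $\cA$ is $m$-free for all $m\geq r-n+1$.
\item[{\rm (3)}] Every proper localization of $\cA$ is free in all orders.
\item[{\rm (4)}] $\cA/X$ is $k$-free for all $0\neq X\in L$ and $1\leq k\leq\nu_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d$ be the last maximum in \eqref{eqn:pd}. We claim that
$\pd D^{(k)}(\cA/X)\leq d$ whenever $X\neq 0$ or $k>\nu_X$, and argue by induction
on $\codim X$. The claim is clear if $X=V$, or if $X\neq 0$ and $k\leq\nu_X$.
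Let $X\neq V$ and $k>\nu_X$. Applied to $\cA/X$, Theorem \ref{thm:split} and
Lemma \ref{lem:local} give
$$
\pd D^{(k)}(\cA/X)\leq\max_{Y\supsetneq X,\ j\leq k}\pd D^{(j)}(\cA/Y),
$$
and the right-hand side is at most $d$ by induction. This proves the claim.

The cases $X\neq 0$ of the claim give the second equality of \eqref{eqn:pd}, and
the case $X=0$ gives $\pd D^{(m)}(\cA)\leq d$.
The opposite inequality follows from Lemma \ref{lem:local}, since $\nu_X\leq m$.
\end{proof}

For a finitely generated graded $S$-module $M$, let
$$
B(M):=\sum_{i,j}\dim_K\operatorname{Tor}_i^S(M,K)_j\,s^it^j,
$$
and write $B^{(m)}_\cA:=B(D^{(m)}(\cA))$. When $\cA$ is $m$-free, the coefficient
of $t^j$ in $B^{(m)}_\cA$ is the number of elements of degree $j$ in a homogeneous
basis. So the next theorem gives in particular the exponents.

\begin{theorem}
\label{thm:Betti}
If $m\geq r-n+1$, then
$$
B^{(m)}_\cA=-\sum_{0\neq X\in L}\mu(X,0)\,t^{\,r-\sharp\cA_X}
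\sum_{k=0}^m\binom{m-k+\dim X-1}{m-k}B^{(k)}_{\cA/X}.
$$
\end{theorem}

\begin{proof}
Write $G_X:=G_X^{(m)}$. By \eqref{eqn:product}, the assertion is
$\sum_{X\in L}\mu(X,0)B(G_X)=0$.
The identity of the finite-dimensional algebra $E$ is a sum of orthogonal
primitive idempotents. Hence it is enough to prove
\begin{equation}
\label{eqn:eta}
\sum_{X\in L}\mu(X,0)B(G_X\eta)=0
\end{equation}
for a primitive idempotent $\eta\in E$.

The ring $\eta E\eta$ is local. By \eqref{eqn:unity}, one of the elements
$\eta\pi_Z\eta$ ($Z\in L_1$) is a unit of this ring, and so
$\eta=u\pi_Z\eta$ for some $u\in E$.
Then $D^{(m)}(\cA)\eta\subseteq G_Z$ by \eqref{eqn:absorb}.
Since $\cA_{X\wedge Z}=\cA_X\cap\cA_Z$, it follows that
$$
G_X\eta=(G_X\cap G_Z)\eta=G_{X\wedge Z}\,\eta .
$$
For $Y\leq Z$ we have $Y\neq 0$, and hence
$$
\sum_{X:\,X\wedge Z\geq Y}\mu(X,0)=\sum_{X\geq Y}\mu(X,0)=0.
$$
By descending induction on $Y$, the sum of $\mu(X,0)$ over the $X$ with
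$X\wedge Z=Y$ vanishes for every $Y\leq Z$ (a form of Weisner's theorem).
This proves \eqref{eqn:eta}.
\end{proof}

\section{The doubled arrangement}

Let $T:=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$ be the coordinate ring of $V\times V$,
bigraded by the degrees in $x$ and in $y$. Put
$$
I_H:=\langle p_H(x),p_H(y)\rangle,\qquad J:=\bigcap_{H\in\cA}I_H.
$$
Thus $J$ is the ideal of $\bigcup_{H}H\times H$; for the braid arrangement it is
the ideal studied by Haiman \cite{Haiman}.
The part $J^{(m)}$ of degree $m$ in $y$ is a finitely generated graded module over
$S=K[x]$.

\begin{lemma}
\label{lem:dual}
We have $J^{(m)}\simeq\Hom_S(D^{(m)}(\cA),S)(-r)$.
In particular, $\cA$ is $m$-free if and only if $J^{(m)}$ is free.
\end{lemma}

\begin{proof}
The pairing
$$
\Bigl\langle\sum_{|\aalpha|=m}g_\aalpha(x)y^\aalpha,\ \theta\Bigr\rangle
:=\frac1Q\sum_{|\aalpha|=m}g_\aalpha\,(\theta\ast x^\aalpha)
$$
does not depend on the coordinates, and is perfect over $K(x)$.
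Both $J^{(m)}$ and $D^{(m)}(\cA)$ are the intersections of their localizations at
the primes of height one, so we only have to see that these localizations are dual.
This is clear at a prime not containing $Q$.
At the prime generated by $p_H=x_1$, the module $J^{(m)}$ has the basis
$y^\aalpha$ ($\alpha_1>0$), $x_1y^\aalpha$ ($\alpha_1=0$), while $D^{(m)}(\cA)$
has the basis $x_1\partial^\aalpha$ ($\alpha_1>0$), $\partial^\aalpha$
($\alpha_1=0$). These bases are dual up to units.
The last assertion holds because $D^{(m)}(\cA)$ is reflexive.
\end{proof}

This lemma supplies many arrangements satisfying condition (3) of
Theorem \ref{thm:main}. Let $\mathfrak t$ be the Lie algebra, and $\Lambda$ the
cocharacter lattice, of a maximal torus of a complex connected reductive group.
Kivinen \cite[Theorem 1.1]{Kivinen} proved, using affine Springer fibers, that the ideal
$$
\widetilde J:=\bigcap_{\beta>0}\langle\beta,\,1-e^{\beta^\vee}\rangle
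\subset\C[\mathfrak t]\otimes\C[\Lambda],
$$
where $\beta$ runs over the positive roots, is a free $\C[\mathfrak t]$-module.
In type $A$, the freeness of $J$ goes back to Haiman \cite{Haiman}.
The next proposition is a translation of their results. It was known for the
classical types with $m=2$ \cite{Nakashima-Coxeter}, and in rank three
\cite{Nakashima}.

\begin{proposition}
\label{prop:Weyl}
Every Weyl arrangement is free in all orders.
\end{proposition}

\begin{proof}
The arrangement is defined over $\mathbb Q$, and freeness is not affected by field
extension, so let $K=\C$ and $V=\mathfrak t$.
The sequence $x_1,\ldots,x_n$ is regular on $\widetilde J$, and hence on its
completion at the point $(0,1)$.
In exponential coordinates on $\operatorname{Spec}\C[\Lambda]$, the element
$1-e^{\beta^\vee}$ is a unit times $\beta^\vee$. An invariant inner product turns
$\beta^\vee$ into a nonzero multiple of $\beta(y)$.
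So this completion is the completion of $J$ at the origin.
As $J$ is graded, $x_1,\ldots,x_n$ is regular on $J$, and thus on each $J^{(m)}$.
Hence $J^{(m)}$ is free.
\end{proof}

A product of arrangements that are free in all orders is again free in all orders
\cite[Theorem 1.2]{AN}. Theorem \ref{thm:main} therefore yields the following,
which covers the generic arrangements and all arrangements with $n=3$.

\begin{corollary}
If every proper localization of $\cA$ is a product of Weyl arrangements and
arrangements of rank at most two, then $\cA$ is $m$-free for all $m\geq r-n+1$.
\end{corollary}

\section{The case $m<r-n+1$}

Throughout this section, let $n\geq 3$. Put $\fn:=\langle x,y\rangle\subset T$, and
consider the bigraded space
$$
W(\cA):=\bigoplus_{i<n}H^i_\fn(J).
$$
The derivations
$$
\se:=\sum_ix_i\frac{\partial}{\partial y_i},\qquad
\sff:=\sum_iy_i\frac{\partial}{\partial x_i}
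$$
preserve each $I_H$, and $[\se,\sff]$ acts as $a-b$ in bidegree $(a,b)$.
They act on the \v Cech complex of $J$, and make $W(\cA)$ an $\sl_2$-module.

\begin{lemma}
\label{lem:W}
Suppose that $\cA$ satisfies the conditions of Theorem \ref{thm:main}.
Then $W(\cA)$ is finite-dimensional, and for $i<n$ the part of $H^i_\fn(J)$ of
degree $m$ in $y$ is $H^i_\fm(J^{(m)})$.
\end{lemma}

\begin{proof}
Let $\fp\neq\fm$ be a prime of $S$, and let $X$ be the intersection of the $H$ with
$p_H\in\fp$. Then $X\neq 0$ and $P_X\notin\fp$, so
$D^{(m)}(\cA)_\fp=D^{(m)}(\cA_X)_\fp$ is free.
By Lemma \ref{lem:dual} and local duality, $H^i_\fm(J^{(m)})$ has finite length
for $i<n$. It vanishes for $m\geq r-n+1$ by Theorem \ref{thm:main}. Hence
$$
H^i_{\langle x\rangle}(J)=\bigoplus_mH^i_\fm(J^{(m)})
$$
is finite-dimensional for $i<n$, and is killed by a power of $\langle y\rangle$.
In the spectral sequence
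$H^p_{\langle y\rangle}(H^q_{\langle x\rangle}(J))\Rightarrow H^{p+q}_\fn(J)$,
the terms with $p>0$ and $q<n$ therefore vanish. It follows that
$H^i_\fn(J)\simeq H^i_{\langle x\rangle}(J)$ for $i<n$.
\end{proof}

In this situation, we call $(a,b)$ a {\it type} of $\cA$ if $W(\cA)$ contains a
nonzero element of bidegree $(a,b)$ killed by $\se$.
We write $[b,a]$ for the set of integers $m$ with $b\leq m\leq a$.

\begin{theorem}
\label{thm:intervals}
Suppose that $\cA$ satisfies the conditions of Theorem \ref{thm:main}.
Then $N(\cA)$ is the union of the intervals $[b,a]$ over the types $(a,b)$ of $\cA$.
Every type satisfies
$$
1\leq b\leq a\leq r-n,\qquad a+b\leq r-2.
$$
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:dual} and \ref{lem:W}, $N(\cA)$ is the set of degrees in $y$
that occur in $W(\cA)$. Decompose each total degree of $W(\cA)$ into irreducible
$\sl_2$-modules. If a summand has its highest weight vector in bidegree $(a,b)$,
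then $a\geq b$, and the summand occupies the bidegrees
$$
(a,b),\ (a-1,b+1),\ \ldots,\ (b,a).
$$
This proves the first assertion. Since $N(\cA)\subseteq[1,r-n]$, we get
$1\leq b\leq a\leq r-n$.

Derksen and Sidman \cite{DS} proved that an intersection of $r$ ideals generated
by linear forms has Castelnuovo-Mumford regularity at most $r$.
So $H^i_\fn(J)$ vanishes in total degrees above $r-i$.
Only $i\geq 2$ contributes to $W(\cA)$, because the modules $J^{(m)}$ are
reflexive. Hence $a+b\leq r-2$.
\end{proof}

The following theorem has no hypothesis on the localizations.

\begin{theorem}
\label{thm:monotone}
Let $m\geq\min\{r-n,\ \lfloor r/2\rfloor-1\}$.
If $\cA$ is $m$-free, then it is $k$-free for every $k\geq m$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:local}, the proper localizations are $k$-free for $k\leq m$.
If $m\geq r-n$, this gives condition (4) of Theorem \ref{thm:main}, and the
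assertion follows.

For $m\geq\lfloor r/2\rfloor-1$, we use induction on $n$, the statement being
trivial in dimension at most two.
A proper localization has smaller dimension and at most $r$ hyperplanes, so it is
$k$-free for $k\geq m$ as well. Thus Theorem \ref{thm:intervals} applies to $\cA$.
Each type satisfies $2b\leq r-2$, whence $b\leq m$.
Since $m\notin[b,a]$, we conclude that $a<m$.
\end{proof}

\section{The case $n=3$}

{\bf In the last two sections, $n=3$.}
The conditions of Theorem \ref{thm:main} then always hold, and $W(\cA)=H^2_\fn(J)$.

Let $T_H:=T/I_H$ be the coordinate ring of $H\times H$.
A family $(g_H)\in\bigoplus_{H\in\cA}T_H$ is said to be {\it global} if all the
$g_H$ are restrictions of one element of $T$. It is said to be {\it compatible} if
the subfamily $(g_H)_{H\in\cA_Y}$ is global for every $Y\in L_1$.

\begin{lemma}
\label{lem:glue}
As a bigraded $\sl_2$-module, $W(\cA)$ is the space of compatible families modulo
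global ones.
\end{lemma}

\begin{proof}
For $\cB\subseteq\cA$, let $U(\cB)$ be the cokernel of $T\to\bigoplus_{H\in\cB}T_H$.
As $T$ and $T_H$ have depths $6$ and $4$,
$$
H^2_\fn(J)\simeq H^1_\fn(T/J)\simeq H^0_\fn(U(\cA)).
$$
We must show that the last module is the kernel of
$U(\cA)\to\bigoplus_{Y\in L_1}U(\cA_Y)$.
Each $U(\cA_Y)$ is obtained from a module over the coordinate ring of $(V/Y)^2$ by
adjoining two variables. So it has no $\fn$-torsion, and the kernel contains
$H^0_\fn(U(\cA))$.
Conversely, for a prime $\fp\neq\fn$ of $T$, the $H$ with $I_H\subseteq\fp$ all
belong to one $\cA_Y$, and then $U(\cA)_\fp\to U(\cA_Y)_\fp$ is an isomorphism.
Hence the kernel is supported at $\fn$.
\end{proof}

Define $0\neq\Delta_H\in T_H$, of bidegree $(1,1)$, by
\begin{equation}
\label{eqn:DeltaH}
\det(v,x,y)|_{H\times H}=p_H(v)\,\Delta_H\qquad(v\in V).
\end{equation}
It is $\sl_2$-invariant, and it is the irreducible equation of the linearly
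dependent pairs in $H\times H$.

\begin{lemma}
\label{lem:divide}
If $g\in T_H$ has bidegree $(a,b)$ and $\se g=0$, then $\Delta_H^b$ divides $g$.
\end{lemma}

\begin{proof}
Let $b\geq 1$. The equation $\se g=0$ gives $g(x,cx)=g(x,0)=0$ for every scalar $c$.
So $\Delta_H$ divides $g$. The quotient is again killed by $\se$, and we conclude
by induction on $b$.
\end{proof}

Recall that $\cA$ is {\it formal} if the linear relations among the $p_H$ are
spanned by those supported on the sets $\cA_Y$ ($Y\in L_1$).
Formality has been linked with $D^{(1)}(\cA)$ in \cite{Yuzvinsky} and \cite{DST}.
The $\sl_2$-symmetry carries this link from order $1$ to order $r-3$.

\begin{theorem}
\label{thm:formal}
Let $n=3$ and $r\geq 4$.
\begin{enumerate}
\item[{\rm (1)}]
$\cA$ is $(r-3)$-free if and only if it is formal.
\item[{\rm (2)}]
If $\cA$ is not $1$-free, then $N(\cA)=[1,a]$ for some $a$ with
$r/2-1\leq a\leq r-3$.
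\end{enumerate}
\end{theorem}

\begin{proof}
Write $W:=W(\cA)$. It has no part of degree $0$ in $y$. So $(a,1)$ is a type if
and only if $W_{(a,1)}\neq 0$.
We have $D^{(1)}(\cA)=S\epsilon\oplus\{\theta\mid\theta\ast Q=0\}$, and the second
summand defines a vector bundle on $\mathbb P^2$ of rank $2$ with $c_1=1-r$.
By Lemma \ref{lem:dual}, the sheaf of $J^{(1)}$ is the sum of a line bundle and a
bundle $\cE$ of rank $2$ with $c_1=-r-1$.
Then $W_{(a,1)}=H^1(\cE(a))$ and $\cE^\vee\simeq\cE(r+1)$. Serre duality gives
\begin{equation}
\label{eqn:Serre}
\dim W_{(a,1)}=\dim W_{(r-2-a,1)}.
\end{equation}

(1) By Theorem \ref{thm:intervals}, $r-3\in N(\cA)$ if and only if $(r-3,1)$ is a
type. By \eqref{eqn:Serre}, this means $W_{(1,1)}\neq 0$.
The space $W_{(1,1)}$ consists of $\sl_2$-invariants, so it can be computed from
invariant families. The invariants of bidegree $(1,1)$ in $T$ and $T_H$ are the
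alternating forms $\det(v,x,y)$ and $c\Delta_H$.
By \eqref{eqn:DeltaH}, a family $(c_H\Delta_H)$ is global exactly when $(c_H)$
satisfies all the linear relations among the $p_H$. It is compatible exactly when
$(c_H)$ satisfies those supported on the sets $\cA_Y$.
Hence $W_{(1,1)}=0$ if and only if $\cA$ is formal.

(2) There is a type $(a',1)$, and by \eqref{eqn:Serre} we may take $a'\geq r/2-1$.
Every type $(a,b)$ has $b\leq r/2-1$, so its interval meets $[1,a']$.
Now apply Theorem \ref{thm:intervals}.
\end{proof}

\begin{example}
\label{ex:Ziegler}
We use a pair of arrangements from Yuzvinsky \cite{Yuzvinsky} (cf. Ziegler
\cite{Ziegler}). For $t=\pm1$, let $\cA_t$ be defined by $p_i=x_i$ ($i=1,2,3$),
$p_4=x_1+x_2+x_3$, and
\begin{gather*}
p_5=p_4+p_1,\qquad p_6=p_5+2p_2,\qquad p_7=p_6+3p_3,\\
p_8=p_7+tp_4,\qquad p_9=p_8-(3+t)p_2.
\end{gather*}
For both values of $t$, the dependent triples are $145$, $256$, $367$, $478$,
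$289$ and $139$. So the two lattices are isomorphic, and corresponding proper
localizations are linearly isomorphic.
The space of relations has dimension $6$. Modulo the five displayed relations, the
relation $p_9=(2+t)p_1+(4+t)p_3$ becomes $(1+t)(p_4-p_1-p_2-p_3)=0$.
Thus $\cA_1$ is formal and $\cA_{-1}$ is not.
By Theorem \ref{thm:formal}, $\cA_1$ is $6$-free and $\cA_{-1}$ is not,
where $6=r-n$.
\end{example}

For $\ell\geq 2$, let $\Shi_\ell$ be the arrangement in $K^{\ell+1}$ defined by
$$
z\prod_{i=1}^\ell x_i(x_i-z)\prod_{i<j}(x_i-x_j)(x_i-x_j-z).
$$
It is $1$-free \cite{Athanasiadis} but not $2$-free \cite[Theorem 1.8]{AN}.
Problem 4.1 of \cite{AN} asks for the remaining orders.

\begin{proposition}
\label{prop:Shi}
We have $N(\Shi_2)=\{2\}$, and $N(\Shi_\ell)=\{2,3,4,\ldots\}$ for $\ell\geq 3$.
\end{proposition}

\begin{proof}
For $\ell\geq 3$, the arrangement $\Shi_2$ is a proper localization of
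$\Shi_\ell$, and Lemma \ref{lem:local} applies.

Let $\cA=\Shi_2$, so that $r=7$. A type satisfies $2\leq b\leq a$ and $a+b\leq 5$,
and we have to exclude $(3,2)$.
By complete reducibility and Lemma \ref{lem:divide}, a class of bidegree $(3,2)$
killed by $\se$ is represented by a family $(\lambda_H(x)\Delta_H^2)$ with
$\lambda_H\in H^*$. We show that all such families are global.

For $\lambda\in V^*$ and $v\in V$, the polynomial $\lambda(x)\det(v,x,y)^2$
restricts to $p_H(v)^2\lambda(x)\Delta_H^2$.
By duality, it is enough to show that $\sum_Hv_H\otimes p_H^2=0$ with $v_H\in H$
forces all $v_H$ to vanish.
The seven squares $p_H^2$ span the six-dimensional space $S_2$, so they satisfy a
single relation $\sum c_Hp_H^2=0$ up to a scalar.
Hence $v_H=c_Hv$ for one vector $v$, which lies on every $H$ with $c_H\neq 0$.
There are at least four such $H$, since the squares of three pairwise
non-proportional linear forms are independent.
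But $\sharp\cA_Y\leq 3$ for all $Y\in L_1$. Therefore $v=0$.
\end{proof}

In particular, $\Shi_2$ shows that $\lfloor r/2\rfloor-1$ cannot be replaced by
$\lfloor r/2\rfloor-2$ in Theorem \ref{thm:monotone}.

\section{Supersolvable arrangements}

Let $\cB$ be an essential arrangement in $K^3$, and $X=Kv$ a line contained in no
member of $\cB$. Let $\cC$ be a finite set of planes through $X$ such that
$$
X+Y\in\cC\quad\text{for all $Y\in L_1(\cB)$},\qquad \sharp\cC>\sharp\cB.
$$
Then $X$ is modular in $\cA:=\cB\cup\cC$, and $\cA$ is supersolvable.
The effect of this familiar construction on $W$ resembles the shift of the
Hartshorne-Rao module under a basic double link \cite{LR}.

\begin{theorem}
\label{thm:shift}
We have $W(\cA)_{(a+1,b+1)}\simeq W(\cB)_{(a,b)}$ for all $a,b$. Consequently,
$$
N(\cA)=\{m+1\mid m\in N(\cB)\}.
$$
\end{theorem}

\begin{proof}
Take coordinates with $X=\{x_1=x_2=0\}$, and put $\Delta:=x_1y_2-x_2y_1$.
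By \eqref{eqn:DeltaH}, $\Delta$ restricts to $0$ for $H\in\cC$, and to a nonzero
multiple of $\Delta_H$ for $H\in\cB$.
Given a family on $\cB$, multiply it by $\Delta$ and extend it by $0$ on $\cC$.
This takes global families to global ones and compatible families to compatible
ones. By Lemma \ref{lem:glue}, we obtain an $\sl_2$-homomorphism
$\sigma:W(\cB)\to W(\cA)$ of bidegree $(1,1)$.

First we prove that $\sigma$ is injective.
Let a homogeneous family $(g_H)$ represent an element of the kernel.
By Theorem \ref{thm:intervals}, we may assume that its total degree is at most
$\sharp\cB-2$. There is $F\in T$, of degree at most $\sharp\cB$, that restricts to
$\Delta g_H$ on $\cB$ and to $0$ on $\cC$. The polynomial
$$
F(t_1u_1,\,t_1u_2,\,x_3,\,t_2u_1,\,t_2u_2,\,y_3)
$$
has degree less than $\sharp\cC$ in $(u_1,u_2)$, and is divisible by
$p_H(u_1,u_2)$ for all $H\in\cC$. So it is zero, which means that $\Delta$ divides
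$F$. Then $F/\Delta$ restricts to $(g_H)$, and this family is global.

Next we prove that $\sigma$ is surjective. It is enough to reach the bihomogeneous
classes killed by $\se$; these have positive degree in $y$.
By compatibility at $X$, the compatible families vanishing on $\cC$ map onto
$W(\cA)$. They form an $\sl_2$-module that is finite-dimensional in each total
degree. So our class is represented by such a family $(g_H)$ that is
bihomogeneous and killed by $\se$.
By Lemma \ref{lem:divide}, $g_H=\Delta g'_H$ for $H\in\cB$.
It remains to check that $(g'_H)$ is compatible at each $Y\in L_1(\cB)$.

We may assume that $Y=\{x_1=x_3=0\}$; this changes $\Delta$ only by a scalar.
Then $X+Y=\{x_1=0\}$, and each $H\in\cB_Y$ has an equation $x_3=c_Hx_1$.
Identify these $T_H$ with $A:=K[x_1,x_2,y_1,y_2]$, and let $A_d$ be the part of
degree $d$ in $(x_1,y_1)$.
By compatibility at $Y$, the $g_H$ ($H\in\cB_Y$) are restrictions of one element
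of $\langle x_1,y_1\rangle$. Hence
$$
g_H=\sum_{0\leq j<d}c_H^{\,j}\,h_{d,j},
$$
where $h_{d,j}\in A_d$ does not depend on $H$.
Since $\Delta\in A_1$, multiplication by $\Delta$ has a $K$-linear left inverse
$\rho$ with $\rho(A_d)\subseteq A_{d-1}$. Then
$g'_H=\sum_{j<d}c_H^{\,j}\,\rho(h_{d,j})$.
Each monomial of $\rho(h_{d,j})$ has $d-1\geq j$ factors equal to $x_1$ or $y_1$.
Replace $j$ of them by $x_3$ or $y_3$, respectively, and sum over $d$ and $j$.
The resulting element of $T$ restricts to $g'_H$ for all $H\in\cB_Y$.
\end{proof}

Problem 4.2 of \cite{AN} asks whether supersolvable arrangements are free in all
orders.

\begin{corollary}
\label{cor:single}
For every $k\geq 2$, there is a supersolvable arrangement $\cB_k$ in $K^3$ with
$N(\cB_k)=\{k\}$.
\end{corollary}

\begin{proof}
Let $\cB_1$ consist of four generic planes. It is not formal, so $N(\cB_1)=\{1\}$
by Theorems \ref{thm:main} and \ref{thm:formal}.
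Apply Theorem \ref{thm:shift} $k-1$ times.
\end{proof}

\begin{corollary}
\label{cor:Terao}
For every $m\geq 6$, there are two arrangements in $K^3$ with isomorphic
intersection lattices, exactly one of which is $m$-free.
For $m\geq 7$, they can be chosen supersolvable.
\end{corollary}

\begin{proof}
If $X$ lies on no plane spanned by two elements of $L_1(\cB)$, then the lattice of
$\cB\cup\cC$ is determined by that of $\cB$ and by $\sharp\cC$.
Apply Theorem \ref{thm:shift} $m-6$ times to both arrangements of
Example \ref{ex:Ziegler}, with such choices of $X$ and with equal $\sharp\cC$.
\end{proof}

\begin{remark}
No order can be omitted from condition (3) of Theorem \ref{thm:main}.
Indeed, consider the product of $\cB_k$ with the nonempty arrangement in $K^1$.
Its proper localizations are free in every order other than $k$, but it is not
$m$-free for any $m\geq k$.

For a given arrangement, condition (4) of Theorem \ref{thm:main} is a finite
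check. We have not decided whether it depends only on the intersection lattice
when $n\geq 4$. Corollary \ref{cor:Terao} does not settle this question, nor
Terao's conjecture for $m=1$.
\end{remark}

\end{document}
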